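\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\proof{\noindent{\bf Proof:}\ \ }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{The Nonlinear Landau--Zener Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
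\maketitle

\noindent{\bf Abstract}: We compute the probability of non-adiabatic transitions for Schr\"odinger equations with a nonlinearity of order one. For the nonlinear Landau--Zener model of Wu and Niu, we find its leading term in the adiabatic limit $\eps\to0$ for every value of the coupling constant $g$. The probability is exponentially small with an explicit prefactor if $0<g<1$, it oscillates and has infinitely many exact zeros if $g<0$, it is of exact order $\eps^{3/4}$ if $g=1$, and it tends to $(1-g^{-2/3})^{3/2}$ if $g>1$. The first two cases follow from a nonlinear Dykhne formula, which holds for any number of levels and for unbounded Hamiltonians. In this formula, folds of the nonlinear eigenvector in complex time replace complex eigenvalue crossings, and the Stokes constant of the first Painlev\'e equation determines the prefactor. We apply it to the Gross--Pitaevskii equation in a shallow accelerated lattice.

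\medskip
\noindent{\bf Keywords}: Landau--Zener formula, nonlinear adiabatic theory, exponential asymptotics.

\section{Introduction}

We study the transitions out of an instantaneous eigenvector of a slowly driven nonlinear Schr\"odinger equation. The basic example is the system
\begin{equation}\label{LZ}
i\eps\partial_t\psi=-\frac12\begin{pmatrix}t+gz&1\\1&-t-gz\end{pmatrix}\psi,\qquad z=|\psi_1|^2-|\psi_2|^2,
\end{equation}
for a unit vector $\psi(t)\in\C^2$, where $g\in\R$ is fixed and $\eps$ tends to zero. For $g=0$, a solution issued from the lower level at $t=-\infty$ is found in the upper level at $t=+\infty$ with probability $\e^{-\pi/(2\eps)}$. This is the Landau--Zener formula \cite{Z}. We determine what replaces it for $g\neq0$, and we prove a general formula of the same kind which also applies to partial differential equations.

\medskip

The linear theory is well understood. Dykhne \cite{D} expressed the transition probability for an analytic Hamiltonian in terms of an eigenvalue crossing in complex time. This formula was proved, with its geometric correction, in \cite{JKP}, and the Landau--Zener formula for general avoided crossings was proved in \cite{Hg,J}.

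Equation \eqref{LZ} was introduced by Wu and Niu \cite{WN} and by Zobay and Garraway \cite{ZG} as a model for the tunnelling of a Bose--Einstein condensate, for instance between two Bloch bands of an accelerated lattice; see \cite{JL} for experiments. They found that adiabaticity breaks down for $g>1$. By formal and numerical arguments, Liu {\it et al.}\ \cite{Li} obtained the exponential rate for $0<g<1$, leaving the prefactor open, the exponent $3/4$ for $g=1$, and an expression of the limit for $g>1$ as the area of a homoclinic loop.

On the mathematical side, Carles and Fermanian-Kammerer \cite{CF} constructed the scattering operator of such a system and compared it with the linear one. Fermanian-Kammerer and Joye \cite{FJ} considered a class of equations which contains \eqref{LZ} on bounded time intervals. They proved that solutions follow instantaneous nonlinear eigenvectors up to $O(\eps)$, locally in time, if the nonlinearity is small independently of $\eps$. Adiabatic theorems for nonlinear Schr\"odinger equations were obtained by Sparber \cite{Sp} for weak nonlinearities, by Gang and Grech \cite{GG} for small data, and by Bachmann and Schraven \cite{BS} for the ground state of the repulsive Gross--Pitaevskii equation in a trap. In finite dimension, exponentially small bounds follow from the averaging theory of Neishtadt \cite{N}. All these adiabatic results bound the transitions from above. To our knowledge, the asymptotics of the transition probability has not been proved for a nonlinearity of order one, even for \eqref{LZ}.

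\subsection{Setup and main result}

For small $\eps$, equation \eqref{LZ} has a solution with $\psi_1(t)\to0$ as $t\to-\infty$, unique up to a constant phase, and the {\it transition probability}
$$P_g(\eps)=\lim_{t\to+\infty}|\psi_2(t)|^2$$
exists, see Section \ref{sec:two}. The map $\psi\mapsto(\bar\psi_2,-\bar\psi_1)$ changes $g$ into $-g$, so $P_{-g}$ is the transition probability out of the upper level. Set
$$T(\theta)=\tan\theta-g\sin\theta .$$
For $g<1$, $g\ne0$, let $\theta_g$ be the unique solution of $\cos^3\theta=1/g$ with $0\le\Re\theta<\pi/2$ and $\Im\theta>0$. Define the real numbers $\beta,\gamma$ by
\begin{equation}\label{gamma}
\beta+i\gamma=\int_0^{\theta_g}T'(\theta)^{3/2}\,d\theta ,
\end{equation}
where the path is a segment and the integrand is positive at $0$. For $g=1$ we need the equation
\begin{equation}\label{cusp}
Z''+Z^3=s,\qquad\mbox{with action}\quad \cI(s)=\frac{\frac12Z'^2+\frac14Z^4-sZ+\frac34|s|^{4/3}}{\sqrt3\,|s|^{1/3}} .
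\end{equation}

\begin{thm}\label{thm:LZ}
As $\eps\to0$, the following holds.\\
a) If $0<g<1$, then $\gamma>0$ and
$$P_g(\eps)=\frac{\eps}{\pi g\sqrt{1-g^{2/3}}}\;\e^{-2\gamma/\eps}\,(1+o(1)).$$
b) If $g<0$, then $\gamma>0$, $\beta\neq0$ and
$$P_g(\eps)=\frac{4\eps\,|\cot\theta_g|}{\pi|g|}\;\e^{-2\gamma/\eps}\Big(\sin^2\Big(\frac\beta\eps+\frac12\arg(i\cot\theta_g)\Big)+o(1)\Big).$$
Moreover, $P_g(\eps_k)=0$ for a sequence $\eps_k\to0$.\\
c) Equation \eqref{cusp} has a unique real solution with $\cI(-\infty)=0$. For this solution, $\cI_\infty=\cI(+\infty)$ exists, $0<\cI_\infty<\infty$, and
$$P_1(\eps)=2^{-3/8}\,\cI_\infty\,\eps^{3/4}\,(1+o(1)).$$
d) If $g>1$, then $P_g(\eps)\to(1-g^{-2/3})^{3/2}$.
\end{thm}

\begin{rem}
i) The rate $\gamma$ in a) and the exponent in c) are those predicted in \cite{Li}. The area rule which leads to d) is also taken from the physics literature, and we claim no priority for the value of the area.\\
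ii) The prefactor in a) is of order $\eps$, whereas it equals $1$ for $g=0$. The limits $g\to0$ and $\eps\to0$ do not commute, so the nonlinearity cannot be treated as a perturbation, however small it is.
\end{rem}

\subsection{Extension to many levels and to unbounded operators}

Consider an equation $i\eps\partial_t\psi=\partial E/\partial\bar\psi$ on the unit sphere of a Hilbert space, with an energy $E(t,\psi)$ which is invariant under changes of phase and under a complex conjugation. Fix a real unit vector $e$. If $\psi$ is not orthogonal to $e$, we can write, up to a phase,
\begin{equation}\label{chart}
\psi=\Big(1-\frac{\|q\|^2+\|p\|^2}2\Big)^{1/2}e+\frac{q+ip}{\sqrt2},
\end{equation}
with $q,p$ real and orthogonal to $e$. These coordinates are canonical, and $u=(q,p)$ solves
\begin{equation}\label{ham}
\eps\partial_tu=J\nabla E(t,u),\qquad J(q,p)=(p,-q).
\end{equation}
The instantaneous nonlinear eigenvectors become the critical points of $E(t,\cdot)$.

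We state our hypotheses for \eqref{ham}. Let $\mathfrak h$ be a real Hilbert space and $H_0\ge0$ a self-adjoint operator on $\mathfrak h$ with compact resolvent; we take $H_0=0$ if $\dim\mathfrak h<\infty$. Let $\cD\subset\cV\subset\cH$ be the complexifications of $D(H_0)^2$, $D(H_0^{1/2})^2$ and $\mathfrak h^2$. The bracket $\bra\cdot,\cdot\ket$ is the {\it bilinear} extension of the scalar product, and $E(t,u)=\frac12\bra u,H_0u\ket+G(t,u)$.

\begin{enumerate}
\item[{\bf H$_0$}] $G$ is holomorphic on an open subset of $\C\times\cV$, real for real arguments and even in $p$. Moreover $\nabla G=G_1(t)u+G_2(t,u)$, where $G_1$ is holomorphic with values in ${\cal L}(\cV,\cH)$, and $G_2$ is holomorphic both from $\C\times\cV$ to $\cH$ and from $\C\times\cD$ to $\cV$.

\item[{\bf H$_1$}] For $t\in\R$, $E(t,\cdot)$ has a real critical point $m(t)$ with zero $p$-component, whose Hessian $L_+\oplus L_-$ is coercive on $\cV$. The operator $F=J(L_+\oplus L_-)$ has eigenvalues $\mp i\omega$, $\omega>0$, with eigenvectors $e_\pm=(\Phi,\mp i\Psi)$, where $\Phi,\Psi$ are real and $\bra\Phi,\Psi\ket=1/2$. The variable $\zeta=\int_0^t\omega$ ranges over $\R$. As functions of $\zeta$, the quantities $t$, $\omega$, $m$, $e_\pm$ extend holomorphically, with $(t,m)$ in the domain of $G$, to a slit strip
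$$\Sigma=\{|\Im\zeta|<\gamma+3\delta\}\setminus\bigcup_{j=1}^n\{\beta_j+iy:\ |y|\ge\gamma\},$$
where $\gamma,\delta>0$ and the $\beta_j$ are distinct real numbers.

\item[{\bf H$_2$}] Each point $\zeta_j=\beta_j+i\gamma$ is a {\it fold}. This means that as $\zeta\to\zeta_j$ in $\Sigma$, $\omega\to0$ and $(t,m)$ tends to a point $(t_j,m_j)$ of the domain of $G$ at which $L_-$ is invertible, $\ker L_+=\C\varphi_j$, $\bra\varphi_j,L_-^{-1}\varphi_j\ket=1$, and
$$a_j:=\partial_t\partial_qE[\varphi_j]\neq0,\qquad b_j:=\partial_q^3E[\varphi_j,\varphi_j,\varphi_j]\neq0 .$$
\end{enumerate}
Set $\ell_\pm(q,p)=\bra\Psi,q\ket\pm i\bra\Phi,p\ket$, $\Pi_\pm=e_\pm\ell_\pm$ and $\Pi_0=1-\Pi_+-\Pi_-$. These three projectors commute with $\Lambda=F/\omega$.
\begin{enumerate}
\item[{\bf H$_3$}] For $\zeta\in\Sigma$ and $|\Im\lambda|\le1$, the operator $\lambda-\Lambda$ is invertible on the range of $\Pi_0$, and $(1+|\lambda|)\|(\lambda-\Lambda)^{-1}\Pi_0\|_{{\cal L}(\cH)}$ is uniformly bounded.

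\item[{\bf H$_4$}] There are $\nu,r>0$ such that, for $\zeta\in\Sigma$ with $|\Re\zeta|$ large and $\|u-m\|_\cV<r$, the quantities $\|e_\pm\|_\cV$, $1/\omega$, $\|\nabla G/\omega\|_\cH$ are bounded, and $\|\partial_\zeta m\|_\cV$, $\partial_\zeta(1/\omega)$, $\|\partial_\zeta(\nabla G/\omega)\|_\cH$ are $O(|\zeta|^{-1-\nu})$. The forms $L_\pm/\omega$ are uniformly coercive for $\zeta\in\R$.

\item[{\bf H$_5$}] The real Cauchy problem for \eqref{ham} is locally well posed in the tube $\|u-m\|_\cV<r$. Solutions persist as long as they stay in a smaller tube, and they satisfy $\frac d{dt}E=\partial_tE$.
\end{enumerate}

Hypotheses {\bf H$_1$} and {\bf H$_2$} say that the first singularities of the nonlinear eigenvector in complex time are folds. They correspond to the condition on Stokes lines in the linear theory. Hypothesis {\bf H$_3$} says that the other Bogoliubov frequencies $\omega_k$ satisfy $|\Re(\omega_k/\omega)|>1$, and it is void for two levels. Hypothesis {\bf H$_5$} is automatic in finite dimension. No smallness is required of the nonlinearity.

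\begin{thm}\label{thm:gen}
Assume {\bf H$_0$}--{\bf H$_5$}. There are numbers $c_j$, independent of $\eps$, with
$$c_j^2=\frac{6\,a_j}{i\pi\,b_j},$$
such that the following holds for small $\eps$. Any real solution of \eqref{ham} with $\|u-m\|_\cV\to0$ as $t\to-\infty$ is global, and
\begin{equation}\label{dykhne}
\lim_{t\to+\infty}\frac{E(t,u(t))-E(t,m(t))}{\omega(t)}=\eps\,\e^{-2\gamma/\eps}\Big(\Big|\sum_{j=1}^nc_j\,\e^{i\beta_j/\eps}\Big|^2+o(1)\Big)\qquad\mbox{as }\eps\to0 .
\end{equation}
\end{thm}

The proof covers the real axis by thin rhombi of the $\zeta$-plane, each of which carries a solution without oscillations. Two neighbouring solutions agree up to $o(\sqrt\eps\,\e^{-\gamma/\eps})$ unless a fold separates their rhombi. In that case, after rescaling near the fold, they converge to two different tritronqu\'ee solutions of the first Painlev\'e equation. The difference of the latter is known, and we transport it down to the real axis. The idea of matching near a complex singularity goes back to Lazutkin (see \cite{G}) and to Kruskal and Segur \cite{KS}; see \cite{GGSZ} for a rigorous use of it in a PDE. The role of the first Painlev\'e equation at a real fold was found by Haberman \cite{Hb}.

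\medskip

We apply Theorem \ref{thm:gen} to the equation from which \eqref{LZ} was formally derived in \cite{WN},
\begin{equation}\label{GP}
i\kappa\eps\,\partial_t\psi=\tfrac12\big(-i\partial_y+k(t)\big)^2\psi+\kappa\cos y\,\psi+g\kappa|\psi|^2\psi,\qquad y\in\R/2\pi\Z,
\end{equation}
with $\psi$ of norm one in $L^2(dy/2\pi)$. Here $\kappa>0$ is the depth of the lattice. The quasimomentum crosses the edge of the Brillouin zone according to
$$k(t)=\tfrac12+\kappa\tau(t),\qquad\tau(t)=L\tanh(t/L).$$
Let $\kappa E(t,\psi)$ be the energy of \eqref{GP}. A solution is {\it incoming} if its $H^1$ distance to the set of minimisers of $E(t,\cdot)$ tends to $0$ as $t\to-\infty$. Its {\it residual energy} $E_{\rm res}(\eps)$ is the limit of $E(t,\psi(t))-\min E(t,\cdot)$ as $t\to+\infty$.

\begin{thm}\label{thm:GP}
Let $L>0$, $g>0$, $g\ne1$. There is $\kappa_0>0$ such that for each fixed $\kappa\in(0,\kappa_0)$, incoming solutions exist for small $\eps$, and all of them behave as follows when $\eps\to0$.\\
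a) If $g<1$, then $E_{\rm res}(\eps)=\omega_\kappa^\infty K_\kappa\,\eps\,\e^{-2\gamma_\kappa/\eps}(1+o(1))$. Here $\omega_\kappa^\infty$ is the lowest Bogoliubov frequency at $t=+\infty$, the constants $K_\kappa,\gamma_\kappa$ are positive, and
$$\lim_{\kappa\to0}K_\kappa=\frac{1+(1-g^{2/3})^3/L^2}{\pi g\sqrt{1-g^{2/3}}},\qquad\lim_{\kappa\to0}\gamma_\kappa=\Im\int_0^{\theta_g}\frac{T'(\theta)^{3/2}}{1-T(\theta)^2/L^2}\,d\theta .$$
b) If $g>1$, then $\liminf_{\eps\to0}E_{\rm res}(\eps)>0$.
\end{thm}

The depth $\kappa$ does not depend on $\eps$. The two limits in a) tend to the constants of Theorem \ref{thm:LZ} a) as $L\to\infty$. We do not treat the critical coupling for \eqref{GP}.

\subsection{Organisation of the paper}

Section \ref{sec:eig} describes the nonlinear eigenvectors in complex time, first near a general fold and then globally for \eqref{LZ}. Theorem \ref{thm:gen} is proved in Section \ref{sec:gen}, Theorem \ref{thm:LZ} in Section \ref{sec:two} and Theorem \ref{thm:GP} in Section \ref{sec:GP}. Appendix A deals with equation \eqref{cusp}, and Appendix B with the area of the homoclinic loop. The letters $C,c$ denote positive constants independent of $\eps$, and $\bra\zeta\ket=1+|\zeta|$.

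\section{Instantaneous nonlinear eigenvectors in complex time}\label{sec:eig}

\subsection{Structure near a fold}

Assume {\bf H$_0$}--{\bf H$_4$}. We use $\zeta$ as time variable and denote $\partial_\zeta$ by a prime. With $u=m+w$, equation \eqref{ham} becomes
\begin{equation}\label{eqw}
\eps w'=\Lambda w-\eps m'+N(w),\qquad N(w)=\omega^{-1}J\big(\nabla G(m+w)-\nabla G(m)-\nabla^2G(m)w\big).
\end{equation}
We identify $m$ with its $q$-component. At the fold $\zeta_j$, set $\chi_j=L_-^{-1}\varphi_j$ and $Q=\bra\chi_j,m-m_j\ket$.

\begin{lem}\label{lem:fold}
Near $\zeta_j$ we have, with remainders holomorphic in $Q$ and a suitable branch of $\omega^{1/2}$,
\begin{align*}
&m-m_j=Q\varphi_j+O(Q^2),\qquad t-t_j=-\frac{b_j}{2a_j}Q^2+O(Q^3),\qquad\omega^2=b_jQ+O(Q^2),\\
&\zeta-\zeta_j=\tfrac45\,\omega\,(t-t_j)(1+O(Q)),\qquad\Phi=(2\omega)^{-1/2}(\varphi_j+O(Q)),\qquad\Psi=(\omega/2)^{1/2}(\chi_j+O(Q)).
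\end{align*}
\end{lem}

\proof
The operator $L_+$ is symmetric and Fredholm of index $0$, so its range at the fold is the annihilator of $\varphi_j$. Since $a_j\ne0$, the implicit function theorem shows that the solutions of $\nabla_qE(t,q,0)=0$ near $(t_j,m_j)$ form a holomorphic curve parametrised by $Q$ and tangent to $(0,\varphi_j)$. Pairing the equation with $\varphi_j$ gives $a_j(t-t_j)+\frac12b_jQ^2=O(Q^3)$.

The eigenvalue equation reads $L_+\Phi=\omega^2L_-^{-1}\Phi$, $\Psi=\omega L_-^{-1}\Phi$. As $\bra\varphi_j,L_-^{-1}\varphi_j\ket=1$, zero is a simple isolated eigenvalue of this pencil at the fold. First order perturbation theory in $Q$ gives $\omega^2$, $\Phi$ and $\Psi$. Finally, we integrate $d\zeta=\omega\,dt$.
\qed

Let $d=d(\zeta)$ be the minimum of $1$ and of the distance from $\zeta$ to the points $\zeta_j,\bar\zeta_j$. Near a fold, $|\omega|\asymp d^{1/5}$ and $|Q|\asymp d^{2/5}$. The vectors $e_\pm$ become parallel there, and we compensate for this by the norm
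$$\|w\|_\zeta=\|w\|_\cV+\sum_j\Big(\frac{|\bra\varphi_j,p\ket|}{|\zeta-\zeta_j|^{1/5}}+\frac{|\bra\bar\varphi_j,p\ket|}{|\zeta-\bar\zeta_j|^{1/5}}\Big),\qquad w=(q,p).$$
We write $|w|_\zeta$ for the same expression with $\cH$ in place of $\cV$. The estimates below are uniform on each set $\Sigma_c=\{\zeta\in\Sigma:{\rm dist}(\zeta,\partial\Sigma)\ge c\,d(\zeta)\}$. By Cauchy's inequalities, a derivative in $\zeta$ therefore costs a factor $C/d$. Lemma \ref{lem:fold} and {\bf H$_4$} give
\begin{gather}
\|e_\pm\|_\zeta\le Cd^{-1/10},\qquad|\ell_\pm f|\le Cd^{1/10}|f|_\zeta,\qquad\|w\|_\zeta\asymp d^{-1/10}\big(|\ell_+w|+|\ell_-w|\big)+\|\Pi_0w\|_\cV,\label{norms}\\
\|m'\|_\zeta\le Cd^{-3/5}\bra\zeta\ket^{-1-\nu},\qquad|N(w)|_\zeta\le Cd^{-2/5}\|w\|_\cV^2\quad\mbox{for small }\|w\|_\cV.\label{sizes}
\end{gather}
Here we used that $\Pi_++\Pi_-:(q,p)\mapsto2(\bra\Psi,q\ket\Phi,\bra\Phi,p\ket\Psi)$ stays bounded at the folds.

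By a Neumann series, {\bf H$_3$} extends to a region $|\Im\lambda|\le1+\delta_1(1+|\Re\lambda|)$ with $\delta_1\in(0,1)$. In this region,
\begin{equation}\label{res}
\|(\lambda-\Lambda)^{-1}\Pi_0f\|_\zeta\le C(1+|\lambda|)^{-1/2}\|f\|_\cH .
\end{equation}
This is clear in finite dimension. If $H_0$ is unbounded, the coercivity in {\bf H$_4$} forces $\omega$ to be bounded. Then $w=(\lambda-\Lambda)^{-1}\Pi_0f$ solves $JH_0w=\omega(\lambda w-\Pi_0f)-J\nabla^2G\,w$, so $\|w\|_\cD\le C\|f\|_\cH$, and we interpolate. In particular, $\|\Lambda^{-1}f\|_\zeta\le C|f|_\zeta$.

The first adiabatic correction to $m$, and the correction it induces in $\Lambda$, are
$$m^{(1)}=\Lambda^{-1}m',\qquad B_1=\partial_w^2N(0)[m^{(1)},\,\cdot\,].$$
We shall use the identities
\begin{equation}\label{real}
\ell_+'e_+=-\ell_+e_+'=0,\qquad\ell_+B_1e_+=0 .
\end{equation}
The first one holds because $\ell_+e_+=1$ and $\ell_+e_+'=\bra\Phi,\Psi\ket'$. For the second one, $\ell_+Jf=-i\bra e_-,f\ket$ gives $\ell_+B_1e_+=-i\omega^{-1}\partial_u^3E[m^{(1)},e_+,e_-]$. The reflection $p\mapsto-p$ preserves $E$ and exchanges $e_\pm$. It anticommutes with $\Lambda$, so it changes the sign of $m^{(1)}$. Hence this expression vanishes.

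\subsection{The nonlinear eigenvector of the two-level model}\label{sec:geom}

Take $e=(1,1)/\sqrt2$ in \eqref{chart}, and let $q,p$ be the coordinates along $(1,-1)/\sqrt2$. With $x=2\Re(\bar\psi_1\psi_2)$, the energy of \eqref{LZ} is
\begin{equation}\label{E2}
E=-\tfrac12\big(x+tz+\tfrac g2z^2\big),\qquad x=1-q^2-p^2,\qquad z=q\,(2-q^2-p^2)^{1/2}.
\end{equation}
For $p=0$ and $q=\sqrt2\sin(\theta/2)$, with $\theta$ in the strip $S=\{|\Re\theta|<\pi/2\}$, we have $x=\cos\theta$, $z=\sin\theta$ and $\partial_\theta E=\frac12\cos\theta\,(T(\theta)-t)$. The critical points are thus given by $t=T(\theta)$, and at these points
\begin{equation}\label{L2}
L_-=\frac{\cos^2(\theta/2)}{\cos\theta},\qquad\omega^2=L_+L_-=T'(\theta)=\frac1{\cos^2\theta}-g\cos\theta,\qquad d\zeta=T'(\theta)^{3/2}d\theta .
\end{equation}
At a zero of $T'$ we have $T''=3g\sin\theta$ and $\varphi_j^2=L_-$, so that
\begin{equation}\label{ab}
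\frac{a_j}{b_j}=-\frac{\cos\theta}{2T''(\theta)}=-\frac{\cot\theta}{6g},\qquad c_j^2=\frac{i\cot\theta}{\pi g}.
\end{equation}
For any $g$, $E/\omega$ is holomorphic in $(\theta,u)$ near the ends $\theta=\pm\pi/2$ of this curve, and its Hessian is positive definite there. With $\vartheta=\pi/2-\theta$, we have $\zeta=\frac12\vartheta^{-2}+O(|\log\vartheta|)$. Hence $\vartheta$ is a holomorphic function of $\zeta$ for large $\zeta$ with $\Re\zeta>0$, and $\vartheta\sim(2\zeta)^{-1/2}$. The other end is symmetric. This gives {\bf H$_4$} with $\nu=1/2$.

\begin{prop}\label{prop:geom}
Let $g<1$, $g\neq0$. Then \eqref{E2} satisfies {\bf H$_0$}--{\bf H$_5$}, with $\gamma$ given by \eqref{gamma}. If $g>0$, the only fold is $i\gamma$, where $\theta=\theta_g$. If $g<0$, then $\beta>0$ and the folds are $\beta+i\gamma$ and $-\beta+i\gamma$, where $\theta=\theta_g$ and $\theta=-\bar\theta_g$ respectively.
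\end{prop}

\proof
Since $T'>0$ on $(-\pi/2,\pi/2)$, the function $\theta(\zeta)$ is defined on $\R$ and solves $\theta'^2\,T'(\theta)^3=1$. Let $|\Im\zeta|<\gamma$ be the largest strip to which it extends holomorphically with values in $S$. Then $\gamma>0$ by the behaviour at infinity, and $\gamma<\infty$ by Liouville's theorem. The map $\theta$ is a local isometry for the metric $|T'|^{3/2}|d\theta|$, which is complete on $\bar S\setminus\{\pm\pi/2\}$. So $\theta$ extends continuously to the closed strip, and holomorphically across every boundary point where $T'(\theta)\ne0$.

The boundary values lie in $S$. Indeed, on $\Re\theta=\pm\pi/2$ we have $T'=-s^{-2}+igs$ with $s\in\R\setminus\{0\}$, so $T'^3\notin(-\infty,0]$. At a boundary point with $\Re\theta=\pm\pi/2$, the function $\Re\theta$ would be extremal along the horizontal line. Then $\theta'$ would be imaginary and $T'^3$ negative, which is impossible. By the maximality of $\gamma$, the image of the line $\Im\zeta=\gamma$ therefore contains a zero of $T'$.

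Next, $\theta$ is injective on each horizontal line of the closed strip. Otherwise the image would contain a simple loop, which bounds a disc in $S$. For the holomorphic quadratic differential $T'^3d\theta^2$, this loop is a polygon all of whose angles, except possibly one, are at least $\pi$. This contradicts the Gauss--Bonnet formula (Teichm\"uller's lemma, see \cite[\S14]{St}).

If $\theta$ is real at some point, the differential equation makes it real on the horizontal line through this point. By the behaviour at infinity, this line is $\R$. So $\Im\theta>0$ when $\Im\zeta>0$. The symmetry $\theta(-\bar\zeta)=-\overline{\theta(\zeta)}$ and the injectivity show that $\Re\theta$ has the sign of $\Re\zeta$. The zeros of $T'$ in the upper half of $S$ are $\theta_g$ and $-\bar\theta_g$. They are simple, and they coincide exactly when $g>0$. Each is thus attained exactly once on $\Im\zeta=\gamma$. The segment from $0$ to the preimage of $\theta_g$ is mapped into $\{\Re\theta\ge0,\ \Im\theta\ge0\}$, where $T'$ has no other zero, so this preimage is given by \eqref{gamma}. Near it, $\theta$ is a holomorphic function of $(\zeta-\zeta_j)^{2/5}$. This gives {\bf H$_1$} and {\bf H$_2$} for small $\delta$. The other hypotheses are immediate or were checked above.
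\qed

\section{The nonlinear Dykhne formula}\label{sec:gen}

We first state three lemmas and deduce Theorem \ref{thm:gen} from them. Their proofs occupy the rest of the section. Throughout, $\alpha=\sqrt\eps\,\e^{-\gamma/\eps}$.

\subsection{Proof of Theorem \ref{thm:gen}}

Fix $\eta\in(0,\delta_1/2)$ so small that the $\beta_j$ are more than $6\eta\delta$ apart. For $\sigma\in\R$, consider the rhombus
$$\cR_\sigma=\{\zeta:\ |\Re\zeta-\sigma|<\eta\,(\gamma+2\delta-|\Im\zeta|)\}.$$
We call $\sigma$ {\it admissible} if $|\sigma-\beta_j|\ge2\eta\delta+R\eps$ for all $j$, where $R$ is a large constant. Then $\cR_\sigma\subset\Sigma_c$ and $d\ge cR\eps$ on $\cR_\sigma$, with $c$ independent of $R$.

\begin{lem}\label{lem:local}
One can fix $R$ so that, for small $\eps$ and admissible $\sigma$, equation \eqref{ham} has a holomorphic solution $u_\sigma=m+w_\sigma$ on $\cR_\sigma$, real on the real axis, with
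\begin{equation}\label{w1}
\|w_\sigma\|_\zeta\le C\eps\,d^{-3/5}\bra\sigma\ket^{-1-\nu}.
\end{equation}
At the points whose distance to $\partial\cR_\sigma$ is at least a fixed multiple of $d$, we have
\begin{equation}\label{w2}
\|w_\sigma-\eps m^{(1)}\|_\zeta\le C\eps^2d^{-8/5}.
\end{equation}
At such points in a bounded real interval, \eqref{w2} also holds in the norm of $\cD$.
\end{lem}

\begin{lem}\label{lem:jump}
a) If $\sigma,\tilde\sigma$ are admissible and $0<\tilde\sigma-\sigma\le\eta\delta$, then at their midpoint
$$\|u_\sigma-u_{\tilde\sigma}\|_\cV\le C\e^{-(\gamma+\delta)/\eps}\bra\sigma\ket^{-1-\nu}.$$
b) Let $\sigma=\beta_j-2\eta\delta-R\eps$ and $\tilde\sigma=\beta_j+2\eta\delta+R\eps$. Then, with $c_j$ as in Theorem \ref{thm:gen},
$$(u_\sigma-u_{\tilde\sigma})(\beta_j)=2\alpha\Re\big(c_je_+(\beta_j)\big)+o(\alpha)\qquad\mbox{in }\cV .$$
\end{lem}

The third lemma concerns real times only. Set $\hat E=E/\omega$ and define the relative energy
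$$\cE(u|v)=\hat E(u)-\hat E(v)-\bra\nabla\hat E(v),u-v\ket .$$
There is $r_0>0$ such that $\cE(u|v)\asymp\|u-v\|_\cV^2$ for real $u,v$ within distance $r_0$ of $m$.

\begin{lem}\label{lem:stab}
Let $u$ be a real solution on an interval $I\subset\R$. Let $v:I\to\cD$ be real and piecewise $C^1$ in $\cV$, with $\eps v'=J\nabla\hat E(v)+\eps\varrho$ between its jumps and $\varrho$ piecewise continuous in $\cV$. Assume that $u,v$ stay within distance $r_0$ of $m$, and set
$${\sf M}=\int_I\big(\bra\zeta\ket^{-1-\nu}+\|v'\|_\cV\big)d\zeta,\qquad{\sf D}=\int_I\|\varrho\|_\cV\,d\zeta+\sum\|\mbox{\rm jumps of }v\|_\cV .$$
Then $\cE(u|v)^{1/2}(\zeta)\le\e^{C{\sf M}}\big(\cE(u|v)^{1/2}(\tilde\zeta)+C{\sf D}\big)$ for all $\zeta,\tilde\zeta\in I$, in either order.
\end{lem}

Whenever we apply this lemma, its conclusion improves the assumption on $u$, which therefore holds by continuity.

Choose an increasing sequence $(\sigma_k)_{k\in\Z}$ of admissible points which contains the pairs of Lemma \ref{lem:jump} b) as consecutive terms, and whose other gaps lie in $[\eta\delta/2,\eta\delta]$. Define $v$ on $\R$ by $v=u_{\sigma_k}$ between the two midpoints adjacent to $\sigma_k$. By \eqref{w1} and Cauchy's inequality,
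$$\|v-m\|_\cV\le C\eps\bra\zeta\ket^{-1-\nu},\qquad\|v'\|_\cV\le C\bra\zeta\ket^{-1-\nu}.$$
Apart from those at the $\beta_j$, the jumps of $v$ have total size $o(\alpha)$.

By \eqref{real} and {\bf H$_3$}, the equation $(\Lambda+i)e_1=e_+'-B_1e_+$ has a smooth solution $e_1:\R\to\cD$. Fix a large $\zeta_*>\max\beta_j$ and set, for $\zeta\le\zeta_*$,
$$\tilde v(\zeta)=v(\zeta)+2\alpha\Re\sum_{j:\ \beta_j<\zeta}c_j\,\e^{i(\beta_j-\zeta)/\eps}\big(e_+(\zeta)+\eps e_1(\zeta)\big).$$
By Lemma \ref{lem:jump} b), all the jumps of $\tilde v$ have total size $o(\alpha)$. The choice of $e_1$ makes $h=\tilde v-v$ solve $\eps h'=(\Lambda+\eps B_1)h+O(\eps^2\alpha)$. By {\bf H$_0$} and \eqref{w2} in $\cD$,
$$N(v-m+h)-N(v-m)=\eps B_1h+O(\eps^2\alpha).$$
Both errors are measured in $\cV$ and have bounded support. So $\tilde v$ has ${\sf D}=o(\alpha)$ and ${\sf M}\le C$ on $(-\infty,\zeta_*]$. Letting $\tilde\zeta\to-\infty$ in Lemma \ref{lem:stab}, we get $u=\tilde v+o(\alpha)$ on this interval. The quadratic form $\frac12\nabla^2\hat E(m)$ takes the value $|A|^2$ at $2\Re(Ae_+)$. Hence
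$$\cE(u|v)(\zeta_*)=\alpha^2\big(|A_\eps|^2+o(1)\big),\qquad A_\eps=\sum_jc_j\,\e^{i\beta_j/\eps}.$$
On $[\zeta_*,\infty)$ we apply Lemma \ref{lem:stab} to $v$, for which ${\sf M}\le C\zeta_*^{-\nu}$ and ${\sf D}=o(\alpha)$. Thus $u$ is global. Applied on the tails of this interval, the lemma shows that $\cE(u|v)$ has a limit at $+\infty$. This limit is the left side of \eqref{dykhne}, because $v-m\to0$. It equals $\alpha^2(|A_\eps|^2+O(\zeta_*^{-\nu})+o(1))$, and $\zeta_*$ is arbitrary.
\qed

The same argument, run backwards, applies to a solution $u^+$ with $u^+-m\to0$ at $+\infty$. One subtracts from $v$ the terms with $\beta_j>\zeta$. If $u^-$ denotes the solution of Theorem \ref{thm:gen}, we obtain
\begin{equation}\label{split}
u^-(0)-u^+(0)=2\alpha\,\big(\Re A_\eps\,\Phi(0),\ \Im A_\eps\,\Psi(0)\big)+o(\alpha).
\end{equation}

\subsection{Solutions without oscillations}

We prove Lemma \ref{lem:local}. Let $\Gamma_\pm$ be the contour $\mp\Im\lambda=1+\delta_1(1+|\Re\lambda|)$, oriented so that $0$ is on its right. For $\mp\Im s>0$ and $|\Re s|\le\eta|\Im s|$, set
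$$K_\pm(\zeta,s)=\frac1{2\pi i}\int_{\Gamma_\pm}\e^{\lambda s}(\lambda-\Lambda(\zeta))^{-1}\Pi_0(\zeta)\,d\lambda,\qquad U_\pm(\zeta,s)=\e^{\mp is}\Pi_\pm(\zeta)+K_\pm(\zeta,s).$$
The $K_\pm$ are the usual Green kernels of a bisectorial operator, see \cite{M}. By \eqref{res},
\begin{equation}\label{K}
\|K_\pm f\|_\zeta+d\,\|\partial_\zeta K_\pm f\|_\zeta\le C|s|^{-1/2}\e^{-(1+\delta_1)|\Im s|}\,|f|_\zeta .
\end{equation}
By \eqref{norms}, $U_\pm$ obeys the same bound with $|s|^{-1/2}\e^{-|s|/2}$ on the right. Moreover $\partial_sK_\pm=\Lambda K_\pm$ and $\partial_sU_\pm=\Lambda U_\pm$.

For $h\in\cD$, write $(\lambda-\Lambda)^{-1}\Pi_0h=\lambda^{-1}\Pi_0h+\lambda^{-1}(\lambda-\Lambda)^{-1}\Pi_0\Lambda h$. The first term does not contribute to $K_\pm h$ and the second one is integrable. So $K_\pm h$ has a limit as $s\to0$, and the residue at $\lambda=0$ gives
\begin{equation}\label{K0}
K_+(\zeta,0)h+K_-(\zeta,0)h=\Pi_0h .
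\end{equation}

Let $z_\pm=\sigma\pm i(\gamma+2\delta)$ be the top and bottom vertices of $\cR_\sigma$. Let ${\cal X}$ and ${\cal Y}$ be the spaces of holomorphic functions on $\cR_\sigma$ with the norms $\sup d^{3/5}\|w\|_\zeta$ and $\sup d^{3/5}|f|_\zeta$. Integrating along segments, define
$$\cG f(\zeta)=\frac1\eps\sum_\pm\int_{z_\pm}^\zeta U_\pm\Big(\zeta,\frac{\zeta-\tilde\zeta}\eps\Big)f(\tilde\zeta)\,d\tilde\zeta .$$
For large $R$ we have $d\ge\eps$ on $\cR_\sigma$. The values of $d$ at $\zeta$ and $\tilde\zeta$, and likewise the norms at these points, then differ at most by a factor $1+|\zeta-\tilde\zeta|/\eps$. The exponential decay absorbs such factors, so $\cG:{\cal Y}\to{\cal X}$ is bounded uniformly in $\eps$, $\sigma$ and $R$.

If the first argument of $U_\pm$ is frozen at $\zeta_0$, then \eqref{K0} shows that $\cG$ is a right inverse of $\eps\partial_\zeta-\Lambda(\zeta_0)$ on $\cD$-valued functions. Applying this to $\Lambda(\zeta_0)^{-1}f$, we get the same conclusion for all $f\in{\cal Y}$. Therefore
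$$(\eps\partial_\zeta-\Lambda)\cG f=f+{\cal S}f,$$
where ${\cal S}$ comes from the derivative of $U_\pm$ in its first argument. Its norm on ${\cal Y}$ is at most $C\sup(\eps/d)\le C/R$. The function $w=\cG f$ solves \eqref{eqw} if
$$f=-\eps m'-{\cal S}f+N(\cG f).$$
By \eqref{sizes}, $\|\eps m'\|_{\cal Y}\le C_0\eps\bra\sigma\ket^{-1-\nu}$. On the ball of twice this radius, $f\mapsto N(\cG f)$ has Lipschitz constant at most $C\sup(d^{-2/5}\eps d^{-3/5})\le C/R$. For large $R$, the contraction principle gives a solution which satisfies \eqref{w1}. The construction commutes with $f\mapsto\overline{f(\bar\zeta)}$, so this solution is real on the real axis.

Finally, $w-\eps m^{(1)}=\Lambda^{-1}(\eps w'-N(w))$. Cauchy's inequality, \eqref{w1} and \eqref{sizes} give \eqref{w2}. The bound in $\cD$ follows because $\Lambda^{-1}:\cH\to\cD$ is locally bounded.
\qed

\subsection{The jump between neighbouring solutions}

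We prove Lemma \ref{lem:jump} in three steps. Let $\Delta=u_\sigma-u_{\tilde\sigma}$ and let $\beta$ be the midpoint of $\sigma$ and $\tilde\sigma$. We work on the segment $\zeta=\beta+iy$, $|y|\le y_0$. In case a) we take $y_0=\gamma+\delta$. In case b) we take $y_0=\gamma-\eps\xi_0$, with a large constant $\xi_0>2R/\eta$. Both solutions satisfy \eqref{w2} on this segment. The maximum $\vartheta$ of $\eps/d$ on the segment is $O(\eps)$ in case a) and $O(1/\xi_0)$ in case b). In both cases $\int\eps d^{-2}dy\le C\vartheta$. The constants $C$ below do not depend on $\xi_0$.

\medskip
\noindent{\it Step 1: transport to the real axis.} We have $\eps\Delta'=(\Lambda+\eps B)\Delta$, with $\eps B=\int_0^1\partial_wN(w_{\tilde\sigma}+s\Delta)\,ds$. By \eqref{sizes}, \eqref{w1} and \eqref{w2},
\begin{equation}\label{B}
|Bh|_\zeta\le Cd^{-1}\|h\|_\zeta,\qquad|(B-B_1)h|_\zeta\le C\eps d^{-2}\|h\|_\zeta .
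\end{equation}
The function $\e^{(y_0-|y|)/\eps}d^{1/10}\|\Delta\|_\zeta$ is even in $y$. Let $M$ be its maximum, and $M_0$ its maximum on $[y_0-\eps,y_0]$. For $0\le y\le y_0$, set
$$A_\pm(y)=\e^{(y_0-y)/\eps}\,\ell_\pm\Delta,\qquad A_0(y)=\e^{(y_0-y)/\eps}d^{1/10}\|\Pi_0\Delta\|_\cV .$$
By \eqref{norms}, $M\asymp\max(|A_+|+|A_-|+A_0)$. We estimate the three terms in turn.

First, $(\ell_\pm\Delta)'=\mp\frac i\eps\ell_\pm\Delta+(\ell_\pm'+\ell_\pm B)\Delta$. Hence $\partial_yA_-=-\frac2\eps A_-+O(M/d)$, and
\begin{equation}\label{Am}
|A_-(y)|\le|A_-(0)|\,\e^{-2y/\eps}+CM\eps/d .
\end{equation}
Next, let $z_\pm=\beta\pm iy_0$. We integrate the derivative of $\tilde\zeta\mapsto K_\pm(\tilde\zeta,(\zeta-\tilde\zeta)/\eps)\Delta(\tilde\zeta)$ and use \eqref{K0}. With $\partial_1$ the derivative in the first argument, this gives
$$\Pi_0\Delta(\zeta)=\sum_\pm\Big[K_\pm\Big(z_\pm,\frac{\zeta-z_\pm}\eps\Big)\Delta(z_\pm)+\int_{z_\pm}^\zeta(\partial_1K_\pm+K_\pm B)\Big(\tilde\zeta,\frac{\zeta-\tilde\zeta}\eps\Big)\Delta(\tilde\zeta)\,d\tilde\zeta\Big].$$
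The rate $1+\delta_1$ in \eqref{K} exceeds that of the weight. For $y\le y_0-\eps$ we therefore get
\begin{equation}\label{A0}
A_0(y)\le CM_0\,\e^{-c(y_0-y)/\eps}+CM\eps/d ,
\end{equation}
and for $y\ge y_0-\eps$ this holds by the definition of $M_0$. Finally, \eqref{real} and \eqref{B} give $(\ell_+'+\ell_+B)e_+=O(\eps/d^2)$, so that
$$|\partial_yA_+|\le C\eps d^{-2}|A_+|+Cd^{-1}\big(|A_-|+A_0\big).$$
Inserting \eqref{Am} and \eqref{A0} and integrating, we find $|A_+(y)-A_+(y_0)|\le C\vartheta M$. Since $\Delta(\beta)$ is real, $A_-(0)=\overline{A_+(0)}$. Altogether $M\le CM_0+C\vartheta M$. For small $\vartheta$ this gives $M\le CM_0$ and
\begin{equation}\label{down}
\Delta(\beta)=\e^{-y_0/\eps}\Big(2\Re\big(A_+(y_0)\,e_+(\beta)\big)+O(\vartheta M_0)\Big).
\end{equation}
Part a) follows, since $M_0\le C\eps\bra\sigma\ket^{-1-\nu}$ in that case.

\medskip
\noindent{\it Step 2: the limit at the fold.} Consider the equation
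\begin{equation}\label{PI}
W''+\frac{W'}\xi-\frac{4W}{25\xi^2}=\frac{W^2-1}2 ,
\end{equation}
which is the first Painlev\'e equation in the variables of Boutroux. We use the following known result. Equation \eqref{PI} has two solutions $W_\pm$, called tritronqu\'ees, which are holomorphic and equal to $1+O(\xi^{-2})$ for large $\xi$ in any closed subsector of $-\pi/2<\pm\arg\xi<3\pi/2$. Their difference satisfies
\begin{equation}\label{stokes}
\Theta(\xi):=W_-(\xi)-W_+(\xi)=\mu\,\xi^{-1/2}\e^{-\xi}(1+o(1))\quad\mbox{as }\xi\to+\infty,\qquad\mu^2=-\frac6{5\pi}.
\end{equation}
See \cite[Theorem 2.2 and (2.69)--(2.72)]{K}, or \cite[Theorem 1]{CCH}, where the unknown is $W-1+\frac4{25}\xi^{-2}$. As $\Theta$ is a decaying solution of $\Theta''+\Theta'/\xi=(1+O(\xi^{-2}))\Theta$, we also have $\Theta'/\Theta\to-1$.

In case b), set $\xi=i(\zeta-\zeta_j)/\eps$, so that $\eps\partial_t=i\omega\partial_\xi$. As $\eps\to0$, the rhombus $\cR_\sigma$ exhausts the half-plane $\Im\xi<\eta\Re\xi-R$. Write $u_\sigma=(q,p)$ and $W_\eps=\bra\chi_j,q-m_j\ket/Q$. By \eqref{w1}, $|W_\eps-1|\le C/|\xi|$. Locally uniformly in the half-plane, $u_\sigma-m_j$ and its $\xi$-derivatives are $O(\eps^{2/5})$ in $\cV$, while $\omega=O(\eps^{1/5})$ and $t-t_j=O(\eps^{4/5})$. Taylor's formula at $(t_j,m_j)$ gives, in $\cH$,
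\begin{align*}
i\omega\partial_\xi q&=L_-p+O(\eps^{4/5}),\\
i\omega\partial_\xi p&=-L_+(q-m_j)-(t-t_j)\partial_t\nabla_qE-\tfrac12\partial_u^2\nabla_qE[u_\sigma-m_j,u_\sigma-m_j]+O(\eps^{6/5}).
\end{align*}
The first line shows that $p=O(\eps^{3/5})$. The second one then gives $L_+(q-m_j)=O(\eps^{4/5})$. Hence, in $\cV$,
\begin{equation}\label{inner}
q-m_j=QW_\eps\,\varphi_j+O(\eps^{4/5}),\qquad p=i\omega\,\partial_\xi(QW_\eps)\,\chi_j+O(\eps^{4/5}).
\end{equation}
We pair the second line with $\varphi_j$ and use Lemma \ref{lem:fold} to obtain
$$(\omega\partial_\xi)^2(QW_\eps)=\tfrac12\,\omega^2Q\,(W_\eps^2-1)+O(\eps).$$
The functions $\eps^{-1/5}\omega$ and $\eps^{-2/5}Q$ converge to nonzero multiples of $\xi^{1/5}$ and $\xi^{2/5}$. So every limit point $W$ of the normal family $(W_\eps)$ solves $(\xi^{1/5}\partial_\xi)^2(\xi^{2/5}W)=\frac12\xi^{4/5}(W^2-1)$, which is \eqref{PI}. It also satisfies $W=1+O(1/\xi)$.

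We claim that $W=W_-$. For large $\xi$, the half-plane contains a sector around the ray $\arg\xi=-\pi/2$. There $f=W-W_-$ is bounded and solves $f''+f'/\xi=(1+O(1/\xi))f$. On the two sides of the sector this equation has an exponential dichotomy, so $f$ decays exponentially. By the Phragm\'en--Lindel\"of principle, $f$ and $f'$ also decay exponentially on the central ray. On that ray the equation is oscillatory, and Gronwall's lemma gives $|f|+|f'|\ge c|\xi|^{-C}$ unless $f=0$. This proves the claim, so $W_\eps\to W_-$. In the same way, the function attached to $u_{\tilde\sigma}$ converges to $W_+$ in the half-plane $\Im\xi>R-\eta\Re\xi$.

\medskip
\noindent{\it Step 3: conclusion.} The interval $[y_0-\eps,y_0]$ corresponds to $\xi\in[\xi_0,\xi_0+1]$, which lies in both half-planes. There, \eqref{inner} and Lemma \ref{lem:fold} give, as $\eps\to0$,
$$\ell_+\Delta=(\omega/2)^{1/2}Q\,\Big(\Theta-\Theta'-\frac{2\Theta}{5\xi}+o(1)\Big),\qquad d^{1/10}\|\Delta\|_\zeta\le C\sqrt{\eps\xi}\,\big(|\Theta|+|\Theta'|+o(1)\big).$$
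By Lemma \ref{lem:fold} again, $2\omega Q^2=-5(a_j/b_j)(\zeta-\zeta_j)(1+O(Q))$. Hence $(2\omega)^{1/2}Q=k_j\sqrt{\eps\xi}\,(1+o(1))$, where $k_j$ is a fixed square root of $-5a_j/(ib_j)$. Set $c_j=k_j\mu$, so that $c_j^2=6a_j/(i\pi b_j)$. Since $\e^{-y_0/\eps}=\e^{\xi_0}\e^{-\gamma/\eps}$, formulas \eqref{down} and \eqref{stokes} show that
$$\limsup_{\eps\to0}\big\|\alpha^{-1}\Delta(\beta_j)-2\Re\big(c_je_+(\beta_j)\big)\big\|_\cV$$
is bounded by a quantity which tends to $0$ as $\xi_0\to\infty$. It does not depend on $\xi_0$, so it vanishes.
\qed

\subsection{Stability for real times}

We prove Lemma \ref{lem:stab}. Between the jumps, $\nabla\hat E(v)=-\eps J(v'-\varrho)$ and $u$ are continuous in $\cV$ and $C^1$ in its dual, so their pairing can be differentiated. With the energy identity for $u$, we find
$$\frac{d}{d\zeta}\cE(u|v)=(\partial_\zeta\cE)(u|v)+\big\bra v',\nabla\hat E(u)-\nabla\hat E(v)-\nabla^2\hat E(v)(u-v)\big\ket-\big\bra\varrho,\nabla\hat E(u)-\nabla\hat E(v)\big\ket .$$
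No factor $1/\eps$ appears. By {\bf H$_4$}, the right side is bounded in modulus by
$$C\big(\bra\zeta\ket^{-1-\nu}+\|v'\|_\cV\big)\cE+C\|\varrho\|_\cV\,\cE^{1/2}.$$
Since $\partial_v\cE=-\nabla^2\hat E(v)(u-v)$, the function $\cE^{1/2}$ is Lipschitz in $v$, which takes care of the jumps. Gronwall's lemma concludes.
\qed

\begin{rem}\label{rem:first}
This proof uses only {\bf H$_0$}, {\bf H$_5$}, and the coercivity and the bounds of {\bf H$_4$} on $I$. We can thus apply the lemma to any real branch $m$ with these properties, with $v=m+\eps m^{(1)}$ and $\varrho=\eps\,\partial_\zeta m^{(1)}-\eps^{-1}N(\eps m^{(1)})$. In our examples, $\|m^{(1)}\|_\cV$ is bounded and $\int_I\|\varrho\|_\cV\le C\eps$. Then
\begin{equation}\label{first}
\|u-m\|_\cV(\zeta)\le C\big(\|u-m\|_\cV(\tilde\zeta)+\eps\big),\qquad\zeta,\tilde\zeta\in I,
\end{equation}
whenever the right side is small.
\end{rem}

\section{The two-level model}\label{sec:two}

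In this section we prove Theorem \ref{thm:LZ}. We first check that $P_g$ is well defined for every $g$.

On a half-line $t\le-t_0$, Section \ref{sec:geom} gives $m^{(1)}=O(|\zeta|^{-3/2})$ and $\varrho=O(\eps|\zeta|^{-5/2})$ in Remark \ref{rem:first}. By Lemma \ref{lem:stab}, the solutions equal to $m+\eps m^{(1)}$ at time $-n$ have a limit point $u^-$ with $u^--m\to0$ at $-\infty$. By the same lemma, any such solution satisfies $|u^--m|\le C\eps|\zeta|^{-3/2}$. Its derivative is then integrable, and the lemma with $v=u^-$ gives uniqueness. Uniqueness and the uniform bound imply that $u^-$ depends continuously on $\eps$.

For large $t$, let $\tilde z$ be the root close to $z$ of $t\tilde z+\frac g2\tilde z^2=-2E$. By \eqref{E2}, $|\tilde z-z|\le C/t$. Since $\frac d{dt}E=-z/2$, we have $(t+g\tilde z)\partial_t\tilde z=z-\tilde z$, so $|\partial_t\tilde z|\le C/t^2$. Hence $P_g$ exists and, uniformly in $\eps$,
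\begin{equation}\label{tail}
\big|P_g(\eps)-\tfrac12(1-z(t))\big|\le C/t .
\end{equation}
As $\omega\sim t$, the probability $P_g$ is also the limit of $(E(u)-E(m))/\omega$ at $+\infty$.

\subsection{Subcritical coupling}

By Proposition \ref{prop:geom}, Theorem \ref{thm:gen} applies. If $0<g<1$, then $\cos\theta_g=g^{-1/3}$ and $|\cot\theta_g|=(1-g^{2/3})^{-1/2}$, so \eqref{ab} gives a).

If $g<0$, then $A_\eps=c_1\e^{i\beta/\eps}+c_2\e^{-i\beta/\eps}$ with $c_1^2=i\cot\theta_g/(\pi g)$, and we must find the relative sign of $c_1$ and $c_2$. Write $u^-=(q,p)$. Since $E(-t,-q,p)=E(t,q,p)$, the function $u^+(t)=(-q(-t),p(-t))$ is a solution with $u^+-m\to0$ at $+\infty$. Thus \eqref{split} reads
$$\Im A_\eps=o(1),\qquad q(0)=\alpha\big(\Re A_\eps\,\Phi(0)+o(1)\big).$$
As $\beta\ne0$, the first relation forces $c_2=\bar c_1$. So $A_\eps=2\Re(c_1\e^{i\beta/\eps})$, which gives the formula in b). By the second relation, the continuous function $\eps\mapsto q(0)$ changes sign infinitely often as $\eps\to0$. At each of its zeros, $u^-=u^+$ and $P_g=0$.
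\qed

\subsection{Critical coupling}

Let $g=1$. The branch $m$ is a nondegenerate minimum for $t\neq0$, and
$$E=-\frac12+\frac{p^2}2+\frac{q^4}4-\frac{tq}{\sqrt2}+\frac{q^2p^2}4+O\big(|tq|(q^2+p^2)\big).$$
Set $\hat\eps=\eps/\sqrt2$ and rescale by $t=\sqrt2\,\hat\eps^{3/4}s$, $q=\hat\eps^{1/4}Z$, $p=\hat\eps^{1/2}\tilde Z$. As $\eps\to0$, equation \eqref{ham} converges locally uniformly to \eqref{cusp}, with $\tilde Z=Z'$. It remains to control large $|s|$ uniformly in $\eps$.

Let $\zeta=\int_0^t\omega$ and $\lambda=(L_+/L_-)^{1/4}$. For $t\ne0$, write $q=m+X/\lambda$, $p=\lambda Y$ and $r^2=X^2+Y^2$. In the time $\zeta/\eps$, the motion of $(X,Y)$ is generated by the Hamiltonian
$$\eps^{3/4}{\sf H}:=\frac{E-E(m)}\omega-\eps\lambda m'Y+\eps\frac{\lambda'}\lambda XY,\qquad\mbox{where}\quad\frac{E-E(m)}\omega=\frac{r^2}2+h(\zeta,X,Y).$$
We claim that for $r\le c\min(1,|\zeta|^{3/8})$ and $k=0,1$,
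\begin{gather*}
|h|\le C(1+|\zeta|^{-3/8})r^3,\qquad|\partial_\zeta h|\le C|\zeta|^{-11/8}r^3,\\
|\partial_\zeta^k(\lambda m')|\le C|\zeta|^{-5/8-k},\qquad|\partial_\zeta^k(\lambda'/\lambda)|\le C|\zeta|^{-1-k}.
\end{gather*}
By symmetry we may take $\zeta>0$. For large $\zeta$, the claim follows from the holomorphy in $\theta$ noted in Section \ref{sec:geom}. Near $m=0$, the functions $t/m^3$, $\omega/m$, $\zeta/m^4$ and $\lambda/m^{1/2}$ are analytic in $m$ and nonzero, and $m^{-4}(E(t,mq,m^2p)+\frac12)$ is analytic in $(m,q,p)$. So $h=m^3f(m,m^{-3/2}X,m^{-3/2}Y)$, where $f$ is analytic and vanishes to third order in its last two arguments. This proves the claim.

With $\xi=\zeta/\eps$ and $\rho=\eps^{-3/8}r$, we deduce that along solutions, as long as $\rho\le c\min(\eps^{-3/8},|\xi|^{3/8})$,
\begin{equation}\label{act}
\begin{split}
\big|{\sf H}-\tfrac12\rho^2\big|&\le C\big((\eps^{3/8}+|\xi|^{-3/8})\rho^3+|\xi|^{-1}\rho^2+|\xi|^{-5/8}\rho\big),\\
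\big|d{\sf H}/d\xi\big|&\le C\big(|\xi|^{-11/8}\rho^3+|\xi|^{-2}\rho^2+|\xi|^{-13/8}\rho\big).
\end{split}
\end{equation}
The same construction applies to the energy $\frac12p^2+\frac14q^4-tq/\sqrt2$, that is, to equation \eqref{cusp}. For it, $\xi$, $\rho$ and ${\sf H}$ are functions of $(s,Z,Z')$ alone, $|\xi|\asymp|s|^{4/3}$, and \eqref{act} holds with $\eps=0$. At fixed $s\neq0$, these functions are the limits of the previous ones as $\eps\to0$. The next lemma is proved in Appendix A.

\begin{lem}\label{lem:cusp}
For every real solution of \eqref{cusp}, $\rho$ is bounded as $s\to+\infty$, the limit $\cI(+\infty)$ exists, and ${\sf H}\to2^{-3/8}\cI(+\infty)$. At most one solution has $\cI(-\infty)=0$, and such a solution has $\cI(+\infty)>0$.
\end{lem}

For $u^-$ we have $\rho\to0$ as $\xi\to-\infty$. Let $\rho_*(\xi)$ be the supremum of $\rho$ on $(-\infty,\xi]$. As long as $\rho_*\le1$ and $\xi\le-C$, integration of \eqref{act} gives
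\begin{equation}\label{boot}
\rho_*^2\le C\big(\eps^{3/8}+|\xi|^{-3/8}\big)\rho_*^2+C|\xi|^{-5/8}\rho_* .
\end{equation}
So $\rho\le C|\xi|^{-5/8}$ for $\xi\le-C$, uniformly in small $\eps$. The rescaled solutions therefore have limit points, and these solve \eqref{cusp} with $\cI(-\infty)=0$. By Lemma \ref{lem:cusp}, the rescaled solutions converge locally uniformly to the unique such solution.

Fix a large $\xi_1$. At $\xi=\xi_1$ and for small $\eps$, $\rho$ is bounded by a constant independent of $\xi_1$. By \eqref{act} and continuity, $\rho$ stays bounded on $[\xi_1,\infty)$ and $|{\sf H}(+\infty)-{\sf H}(\xi_1)|\le C\xi_1^{-3/8}$. Since $P_1(\eps)=\eps^{3/4}{\sf H}(+\infty)$, we obtain c) by letting $\eps\to0$ and then $\xi_1\to\infty$.
\qed

\subsection{Supercritical coupling}

Let $g>1$. We work on the sphere of the points $(x,y,z)$, where $x+iy=2\bar\psi_1\psi_2$. The flow is Hamiltonian for a multiple of the area form. The critical points of $E(t,\cdot)$ are the points $(\cos\theta,0,\sin\theta)$ with $T(\theta)=t$, $\theta\in\R/2\pi\Z$. Set
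$${\sf c}=g^{-1/3},\qquad{\sf s}=(1-{\sf c}^2)^{1/2},\qquad t_f={\sf s}^3/{\sf c}^3 .$$
By \eqref{L2}, the branch issued from $\theta=-\pi/2$ is a nondegenerate local minimum for $t<t_f$. It ends at time $t_f$ at the point $({\sf c},0,-{\sf s})$, whose energy we call $E_f$. For $t>t_f$ there are only two critical points, so every other level set of $E(t,\cdot)$ is a regular circle.

Let ${\cal A}(t,\lambda)$ be the area of $\{E(t,\cdot)\le\lambda\}$ divided by $4\pi$. This function is continuous, because the level sets have measure zero. We show in Appendix B that ${\cal A}(t_f,E_f)={\sf s}^3\in(0,1)$.

Let $E^\eps(t)$ be the energy of the solution and fix a small $\delta>0$. By \eqref{first}, the solution is $O(\eps)$-close to the branch at time $t_f-\delta$. Since $|dE^\eps/dt|\le1/2$, we get $E^\eps(t_f+\delta)=E_f+O(\delta)+o(1)$. On an interval $[t_f+\delta,t_1]$, the classical adiabatic theorem for one degree of freedom \cite[\S52]{A} applies: the area ${\cal A}(t,E^\eps(t))$ enclosed by a regular closed orbit varies by $O(\eps)$. Finally, \eqref{E2} and \eqref{tail} give
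$${\cal A}(t_1,E^\eps(t_1))=\tfrac12(1-z(t_1))+O(1/t_1)=P_g(\eps)+O(1/t_1).$$
We let $\eps\to0$, then $\delta\to0$ and $t_1\to\infty$, and obtain d).
\qed

\section{The Gross--Pitaevskii equation}\label{sec:GP}

We prove Theorem \ref{thm:GP}. The main task is to verify the hypotheses of Theorem \ref{thm:gen}.

\subsection{The nonlinear eigenvector}

Let $D=-i\partial_y+\frac12$ and $H_0=(D^2-\frac14)/(2\kappa)$. Up to a function of $t$, which only affects the phase of $\psi$,
$$E=\int\Big(\bar\psi\,\big(H_0+\tau D+\cos y\big)\psi+\frac g2|\psi|^4\Big)\frac{dy}{2\pi}.$$
This energy is invariant under conjugation of the Fourier coefficients. The kernel of $H_0$ consists of the functions $\psi_1\e^{-iy}-\psi_2$, and its other eigenvalues are at least $1/\kappa$. On the kernel, $E$ equals \eqref{E2} up to a constant, with $\tau$ in place of $t$.

We use \eqref{chart} with $e=(\e^{-iy}-1)/\sqrt2$, and equip $\cV$ with the $H^1$ norm. Then $G$ does not depend on $\kappa$. Since $H^1$ is an algebra and the flow of $H_0+\tau(t)D$ is unitary on $H^1$, hypotheses {\bf H$_0$} and {\bf H$_5$} hold. Solutions of \eqref{GP} are global and bounded in $H^1$, and their energy has a limit at $+\infty$, because $\partial_t\tau$ is integrable.

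Write $q=\sqrt2\sin(\theta/2)+q_\perp$, where the first term is the coordinate in $\ker H_0$. On the complement, $H_0^{-1}:L^2\to H^1$ has norm $O(\kappa)$. So for $(\tau,\theta)$ in a compact subset of $\C\times S$ and small $\kappa$, the equation $\nabla_{q_\perp}E=0$ has a unique small solution, which is holomorphic and $O(\kappa)$. The remaining equation takes the form $\tau=T_\kappa(\theta)$, with $T_\kappa\to T$ locally uniformly as $\kappa\to0$. The function $T_\kappa$ is real on the real axis. It is odd, by the symmetry $\psi(y)\mapsto-\e^{-iy}\psi(-y)$, $\tau\mapsto-\tau$.

For real $\theta$ with $T'(\theta)>0$ and small $\kappa$, the Hessian is coercive. Indeed, $\nabla^2G:\cV\to\cH$ is bounded and is positive definite on $\ker H_0$, while $H_0$ is large on the complement. A minimiser of $E$ is $O(\sqrt\kappa)$-close to $\ker H_0$ in $H^1$, hence close to a minimiser of \eqref{E2}. When the latter is unique and nondegenerate, the critical point just constructed is therefore the unique minimiser of $E$, up to a phase. This is the case for all $\tau\in[-L,L]$ if $g<1$, and for $\tau$ near $\pm L$ if $g>1$.

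As $t\to\pm\infty$, $\tau$ converges exponentially fast, and all these objects are holomorphic in $\tau$ near $\pm L$. This gives {\bf H$_4$}. By Lemma \ref{lem:stab}, the solutions equal to $m$ at time $-n$ satisfy $\|u-m\|_\cV\le C\e^{-c|t|}$ for $-n\le t\le0$. A subsequence converges locally uniformly in time in $L^2$, and weakly in $H^1$. By Duhamel's formula, the limit is an incoming solution.

\medskip

We can already prove b). For $g>1$ and $t\le0$, the minimiser at $-\infty$ continues as a branch $m_-$ of nondegenerate local minima. At $t=0$, its angle $\theta$ is close to $-\arccos(1/g)$. The symmetric branch $m_+$, defined for $t\ge0$, thus satisfies $m_+(0)\ne m_-(0)$. By \eqref{first}, $u(0)=m_-(0)+O(\eps)$. Suppose that $E_{\rm res}\to0$ along a sequence $\eps\to0$. Minimising sequences of $E$ at $\tau=L$ converge in $H^1$, up to phases. So $u-m_+=o(1)$ at some large time depending on $\eps$. Then \eqref{first} on $[0,\infty)$ gives $u(0)=m_+(0)+o(1)$, a contradiction.

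\subsection{The linearised operator}\label{sec:lin}

From now on $0<g<1$, and $\theta$ stays in a compact subset of $S$. Fix $c_0,C_0>0$, and let $\Xi$ be the set of points at distance at most $C_0$ from the double sector $|\arg(\pm\lambda)|\le\pi/2-c_0$. Suppose that $|\lambda|=1/(2\kappa)$, or that $\lambda\in\Xi$ and $|\lambda|\ge1/(2\kappa)$. For small $\kappa$ we then have $|\lambda\pm ih|\ge c(|\lambda|+h)$ for each eigenvalue $h$ of $H_0$. So $(\lambda-JH_0)^{-1}$ has norm $O(1/|\lambda|)$ on $\cH$, and norm $O(\kappa)$ from $\cH$ to $\cV$. By a Neumann series, the same holds for $F=JH_0+J\nabla^2G$.

Integrating this series over the circle $|\lambda|=1/(2\kappa)$, we see that the Riesz projector $\Pi$ of $F$ is $O(\kappa)$-close to the projector on $\ker H_0$. Likewise, $F\Pi$ is $O(\kappa)$-close to the linearisation of the two-level model. The maximum principle inside the circle gives
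\begin{equation}\label{resGP}
\|(\lambda-F)^{-1}(1-\Pi)\|_{{\cal L}(\cH)}\le\frac{C_\kappa}{1+|\lambda|},\qquad\lambda\in\Xi .
\end{equation}

The range of $\Pi$ is invariant under $p\mapsto-p$. It therefore has a holomorphic basis $(\varphi,0)$, $(0,\chi)$ with $L_+\varphi=l_+\chi$ and $L_-\chi=l_-\varphi$, where $l_\pm$ converge to the numbers $L_\pm$ of \eqref{L2}. In particular $l_-\neq0$, the operator $L_-$ is invertible, and $\omega_\kappa^2=l_+l_-\to T'$. Differentiating the critical point equation in $\theta$ shows that $l_+=0$ wherever $T_\kappa'=0$. By Hurwitz's theorem, $\omega_\kappa^2$ and $T_\kappa'$ have the same two simple zeros, close to $\pm\theta_g$, and $\omega_\kappa^2/T_\kappa'\to1$. By symmetry, these zeros are imaginary. They are folds in the sense of {\bf H$_2$}, and the ratio $a_1/b_1$ converges to the value \eqref{ab} multiplied by $\partial_t\tau$.

\subsection{Conclusion of the proof}

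It remains to check {\bf H$_1$} and {\bf H$_3$}. We begin with the limit $\kappa=0$. Let $\cQ$ be the open first quadrant and $S_+=S\cap\cQ$. On the three sides of $S_+$, $T$ is respectively real, imaginary, and of negative real part. For large $\Im\theta$ we also have $T\notin\cQ$. So $T:S_+\cap T^{-1}(\cQ)\to\cQ$ is proper. Its degree is one, because the pole at $\pi/2$ is simple. Its inverse extends across $[0,\infty)$ and $[0,\tau_g)$, where
$$\tau_g=T(\theta_g)=i(1-g^{2/3})^{3/2},$$
and has a square root singularity at $\tau_g$. On $S_+$, $\cos\theta$ lies in the open fourth quadrant, so $\Im T'>0$ and $0<\arg\omega<\pi/2$. Near $\tau_g$, $\omega$ is asymptotic to a multiple of $(\tau-\tau_g)^{1/4}$. So $\arg\omega$ goes from $0$ to about $\pi/4$ as $\tau$ passes $\tau_g$ on the right.

Let $t_g=iL\arctan(|\tau_g|/L)$, take $h$ slightly larger than $|t_g|$, and set ${\cal B}=\{\Re t\ge0,\ |\Im t|\le h\}$. The upper half of ${\cal B}$ is mapped by $\tau$ into a compact subset of $\bar\cQ$. By the above and by reflection, $\omega$ is bounded on ${\cal B}$ and $|\arg\omega|\le\pi/2-2c_0$, for some $c_0>0$. Since $\Im\omega\ge0$ on the upper side of ${\cal B}$,
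\begin{equation}\label{top}
\Im\zeta(s+ih)\ge\Im\zeta(ih)>\Im\zeta(t_g),\qquad s\ge0 .
\end{equation}

For small $\kappa$, the inverse branch of $T_\kappa$ is still defined on $\tau({\cal B})$. This follows from the implicit function theorem away from $\pm\tau_g$, and from the square root normal form near these points. Its singular points $\pm t_\kappa$ are imaginary and tend to $\pm t_g$. Moreover, $\omega_\kappa\to\omega$ uniformly on ${\cal B}$, $|\arg\omega_\kappa|\le\pi/2-c_0$, and $\arg\omega_\kappa$ is close to $\pi/4$ on $(t_\kappa,ih]$. The map $\zeta_\kappa=\int_0^t\omega_\kappa$ is proper on ${\cal B}$. It is injective, because ${\cal B}$ is convex and $\Re\omega_\kappa>0$ away from $\pm t_\kappa$.

Define $\gamma_\kappa$ by $\zeta_\kappa(t_\kappa)=i\gamma_\kappa$. The segment $[-t_\kappa,t_\kappa]$ is mapped onto $[-i\gamma_\kappa,i\gamma_\kappa]$, and the rest of the vertical side of ${\cal B}$ is mapped into $\Re\zeta<0$. On the upper side, $\Im\zeta_\kappa(s+ih)=\int_0^h\Re\omega_\kappa(s+iy)\,dy$ converges uniformly in $s$. By \eqref{top}, it exceeds $\gamma_\kappa+3\delta$ for some $\delta>0$. So the half-strip $\{\Re\zeta>0,\ |\Im\zeta|<\gamma_\kappa+3\delta\}$ does not meet $\zeta_\kappa(\partial{\cal B})$, and it is therefore contained in $\zeta_\kappa({\cal B})$. Reflecting in the imaginary axis, we obtain {\bf H$_1$} with the single fold $i\gamma_\kappa$.

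If $|\Im\lambda|\le1$, then $\lambda\omega_\kappa\in\Xi$, provided $C_0$ is a bound for $|\omega_\kappa|$. So \eqref{resGP} gives {\bf H$_3$}. Theorem \ref{thm:gen} now yields a) with $K_\kappa=6|a_1/b_1|/\pi$. The limits of $K_\kappa$ and $\gamma_\kappa$ follow from Section \ref{sec:lin} and from $\partial_t\tau=1-\tau^2/L^2$.
\qed

\appendix
\section{Appendix A}

We prove Lemma \ref{lem:cusp}; primes now denote $d/ds$. Equation \eqref{cusp} is invariant under $Z(s)\mapsto-Z(-s)$, so we may work with $s>0$. Write $Z=Z_0+y$ with $Z_0=s^{1/3}$. Then
$$y''+\partial_yU=f,\qquad U=\tfrac32Z_0^2y^2+Z_0y^3+\tfrac14y^4\ge\tfrac12Z_0^2y^2,\qquad f=\tfrac29s^{-5/3}.$$
We have $\partial_sU=(3Z_0^2y^2+Z_0y^3)/(3s)\le U/s$, because the form $\frac32Z_0^2+2Z_0y+\frac34y^2$ is positive. So $\cE_0=\frac12y'^2+U$ satisfies $\cE_0'\le\cE_0/s+f\sqrt{2\cE_0}$, and $\cE_0=O(s)$. This means that $\rho=O(\xi^{1/4})$. Hence \eqref{act} applies for large $\xi$, and it gives ${\sf H}+1\asymp\rho^2+1$ and $|d{\sf H}/d\xi|\le C\xi^{-9/8}({\sf H}+1)$. So $\rho$ is bounded and ${\sf H}$ converges. Since $(E-E(m))/\omega=\hat\eps^{3/4}\cI$, its limit is $2^{-3/8}\cI(+\infty)$.

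Suppose now that $\cI(+\infty)=0$, that is, $\rho\to0$. The function $Z_1=Z_0+f/(3Z_0^2)$ solves \eqref{cusp} up to a remainder $O(s^{-13/3})$. We repeat the derivation of \eqref{act} and \eqref{boot} with coordinates centred at $(Z_1,Z_1')$. The coefficient of the linear term of the Hamiltonian is now $O(\xi^{-29/8})$ instead of $O(\xi^{-5/8})$, and the other terms obey the same bounds as before. We obtain
\begin{equation}\label{Z1}
Z-Z_1=O(s^{-5}),\qquad Z'-Z_1'=O(s^{-14/3}).
\end{equation}
The difference $\tilde y$ of two such solutions is $O(s^{-5})$ and solves $\tilde y''+(3Z_0^2+O(s^{-2}))\tilde y=0$. By the Liouville--Green approximation, the nonzero solutions of this equation oscillate with an amplitude of order $s^{-1/6}$. So $\tilde y=0$, which proves uniqueness.

Next, consider $\cE_1=\cE_0-fy$. By \eqref{Z1}, $\cE_1\sim-f^2/(6Z_0^2)<0$ for large $s$. Wherever $\cE_1<0$ we have $y>0$, and hence $\cE_1'=\partial_sU-f'y>0$. So $\cE_1$ stays negative as $s$ decreases, and $Z(s)>s^{1/3}$ for all $s>0$. Since $Z$ is differentiable at $0$, this forces $Z(0)>0$. By symmetry, $\cI(-\infty)=0$ implies $Z(0)<0$. The two limits of $\cI$ therefore cannot both vanish.
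\qed

\section{Appendix B}

We compute ${\cal A}(t_f,E_f)$. With $\varsigma=z+{\sf s}$, the set $\{E(t_f,\cdot)\le E_f\}$ is $\{x\ge X(z)\}$, where
$$X={\sf c}+\frac{\sf s}{\sf c}\,\varsigma-\frac{\varsigma^2}{2{\sf c}^3},\qquad X^2-(1-z^2)=Y^2,\qquad Y=\frac{\varsigma^2}{2{\sf c}^3}\Big(1-\frac{4{\sf s}{\sf c}^2}\varsigma\Big)^{1/2}.$$
The function $Y$ is holomorphic outside the cut $0\le\varsigma\le4{\sf s}{\sf c}^2$. The boundary of the set is the closed curve $x=X$, $iy=Y$, described as $z$ goes once around the cut. Since $X(-1)=\frac{1-{\sf s}}{\sf c}\big(1-\frac1{2(1+{\sf s})}\big)>0$, the set does not contain the pole $z=-1$. Let $\phi$ be the longitude. By Stokes' formula, the area is the modulus of
$$\oint(1-z)\,d\phi=\frac1{2i}\oint(1-z)\,d\log{\sf R},\qquad{\sf R}=\frac{X+Y}{X-Y}=\frac{1-z^2}{(X-Y)^2}.$$
Outside the cut, ${\sf R}$ has no zero or pole except at $z=\pm1$, and the factor $1-z$ removes the contribution of $z=1$. At $z=-1$ we have $X=Y>0$, so ${\sf R}$ has a simple pole and the form $(1-z)\,d\log{\sf R}$ has residue $-2$. At infinity, $X-Y=-{\sf c}^{-3}(z^2+2{\sf s}^3z)+O(1)$, so the coefficient of $dz/z$ in this form is $-2-4{\sf s}^3$. Its integral around the cut thus has modulus $8\pi{\sf s}^3$. The area is $4\pi{\sf s}^3$, and ${\cal A}(t_f,E_f)={\sf s}^3$.
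\qed

\end{document}
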